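\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\sO}{\mathcal O}
\newcommand{\sC}{\mathcal C}
\newcommand{\sD}{\mathcal D}
\newcommand{\sH}{\mathcal H}
\newcommand{\sK}{\mathcal K}
\newcommand{\sL}{\mathcal L}
\newcommand{\sT}{\mathcal T}
\newcommand{\HH}{\mathbb H}
\newcommand{\V}{\mathbb V}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\sHom}{\mathcal Hom}

\title[The optimal range in the geometric case]{Characteristic $p$ nonabelian Hodge theory in the geometric case: the optimal range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a proper smooth family over $W_2(k)$ of any relative dimension, we match the Higgs subbundles and the de Rham subbundles of its cohomology in any $p$ consecutive Hodge degrees. Beyond this range we show that obstructions occur only in weights divisible by $p$. It follows that the theorem of Sheng, Xin and Zuo holds in cohomological degree $n\leq p-1$, and over affine bases for $n\leq p$. Both bounds are optimal for every prime $p$.
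\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, and put $W=W(k)$, $W_2=W_2(k)$. Let $f:Y\to X$ be a proper smooth morphism of smooth $W_2$-schemes, with reduction $f_0:Y_0\to X_0$. In degree $n$ it has a Gau{\ss}-Manin system $(H,\nabla)$ and a Kodaira-Spencer system $(E,\theta)$:
$$
H=R^nf_{0*}\Omega^\bullet_{Y_0/X_0},\qquad E=\bigoplus_iE^i,\qquad E^i=R^{n-i}f_{0*}\Omega^i_{Y_0/X_0}.
$$
To compare them one needs the following condition.
\begin{itemize}
\item[$(D_n)$] $E$ is locally free, and no nonzero differential of the Hodge or the conjugate spectral sequence of $f_0$ starts or ends in total degree $n$.
\end{itemize}
It is automatic for $n\leq p-1$ (\S4.1 \cite{DI}). It holds for all $n$ if all Hodge sheaves of $f_0$ are locally free and the Hodge spectral sequence degenerates (2.3.2 \cite{Ka2}).

Under $(D_n)$ the conjugate filtration $0=N_{-1}\subset N_0\subset\dots\subset N_n=H$ satisfies $\Gr_NH=F^*E$, where $F$ is the absolute Frobenius. If $V\subset H$ is a de Rham subsheaf, that is, a $\nabla$-stable coherent subsheaf, then $\Gr_NV=F^*G$ for a unique graded Higgs subsheaf $G\subset E$. This is the \emph{Cartier-Katz descent} of $V$. The problem considered here is to decide whether every \emph{subsystem of Hodge bundles}, that is, every graded Higgs subbundle of $E$, is such a descent.

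Sheng, Xin and Zuo (Theorem 0.1 \cite{SXZ}) proved that it is when $p$ is odd and $f$ is defined over $W$, has relative dimension $n\leq p-2$ and has torsion free Hodge cohomology. They used the divided Frobenius of Faltings \cite{Fa}. The direct image theorem of Ogus and Vologodsky (Theorem 3.8 \cite{OV}) needs only a family over $W_2$, and identifies $H$ with the inverse Cartier transform $C^{-1}(E,\theta)$, provided that the relative dimension is less than $p$. The two constructions are linked by the work of Lan, Sheng and Zuo \cite{LSZ}. Related later results include an analogue for periodic cyclic homology \cite{PVV}, a prismatic treatment of weights at most $p-2$ \cite{TVX}, and a stacky construction of $C^{-1}$ \cite{Te}.

We allow every prime, every relative dimension and every degree. Call $w=\max\{i-i': E^i\neq0,\ E^{i'}\neq 0\}$ the \emph{width} of $E$, so that $w\leq n$. For a subsystem of Hodge bundles $G$ put $\sHom_r=\bigoplus_i\sHom(G^i,E^{i-r}/G^{i-r})$, and let
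$$
\sK_r=[\,\sHom_r\to\sHom_{r+1}\otimes\Omega^1_{X_0}\to\sHom_{r+2}\otimes\Omega^2_{X_0}\to\cdots]
$$
be the part of weight $r$ of the Higgs complex of $\sHom(G,E/G)$, starting in degree $0$.

\begin{theorem}\label{main}
Let $f:Y\to X$ be a proper smooth morphism of smooth $W_2$-schemes and let $n\geq0$. If $n\geq p$, assume $(D_n)$.
\begin{itemize}
\item[i)] Suppose $w\leq p-1$. Then $(H,\nabla)\cong C^{-1}(E,\theta)$, and there is a natural bijection $G\mapsto H_G$ from the Higgs subsheaves of $E$ to the de Rham subsheaves of $H$, under which subbundles correspond to subbundles. If $G$ is graded, the Cartier-Katz descent of $H_G$ is $G$.

For arbitrary $w$ and every $a$, the same statements hold for $N_{a+p-1}/N_{a-1}$ and the Higgs subquotient $\bigoplus_{i=a}^{a+p-1}E^i$.
\item[ii)] For arbitrary $w$, a subsystem of Hodge bundles $G$ is the Cartier-Katz descent of a de Rham subbundle if $\HH^1(X_0,\sK_{jp})=0$ for all $j\geq1$.
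\item[iii)] If $w\leq p$ and $X$ is affine, every subsystem of Hodge bundles is the Cartier-Katz descent of a de Rham subbundle.
\end{itemize}
\end{theorem}

Neither $p-1$ nor $p$ can be increased, even for families over $W$.

\begin{theorem}\label{sharp}
Let $p$ be any prime.
\begin{itemize}
\item[i)] For every $n\geq p$ there is an abelian scheme over a smooth projective $W$-curve whose Higgs bundle of degree $n$ contains a subsystem of Hodge bundles which has positive degree and is not a Cartier-Katz descent.
\item[ii)] For every $n\geq p+1$ there is a smooth projective family of relative dimension $n$ over a smooth affine $W$-scheme $X$, satisfying $(D_m)$ for all $m$, and a line subbundle $G\subset E^n$ with zero Higgs field which is not a Cartier-Katz descent over any nonempty open subset of $X_0$.
\end{itemize}
\end{theorem}

Thus the problem has a positive answer in degree $n$ for all families exactly when $n\leq p-1$, and for all families over affine bases exactly when $n\leq p$. The range of Higgs semistability is determined as well.

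\begin{proposition}\label{semistable}
In Theorem \ref{main}, suppose that $X_0$ is connected and projective and that $w\leq p-1$. Then $(E,\theta)$ is semistable of slope zero for every polarization. This applies whenever $n\leq p-1$, and the conclusion can fail in every degree $n\geq p$.
\end{proposition}

In place of the divided Frobenius we use a Sen operator. The discovery that a $W_2$-lifting gives a $\mathbb Z/p$-grading of the de Rham complex is due to Drinfeld \cite{Dr} and Bhatt-Lurie \cite{BL}; see also Li-Mondal \cite{LM}. Ogus \cite{Og} described the operator on prismatic envelopes and related it to $p$-curvature. Section 1 is an elementary version of these ideas on divided power envelopes, which keeps track of the Gau{\ss}-Manin connection and of the Frobenius lifting of the base. Theorem \ref{sharp} ii) needs a liftable variety with a particular nonzero conjugate differential. The first liftable varieties with such differentials are due to Petrov \cite{Pe}, who also showed the relevance of $p$-th powers of Kodaira-Spencer classes. We construct the variety we need directly, and pass to a family by an argument modelled on Nori's connectivity theorem \cite{No}.

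All schemes are separated and of finite type over their base ring. A subscript $0$ on a scheme or a morphism indicates its closed fibre.

\section{The Sen operator}

\subsection{Notation}
Let $U\subset X$ be a small affine subset, that is, an affine open subset with \'etale coordinates $t_1,\dots,t_m$. Write $\partial_j$ for the dual vector fields. The $p$-curvature of a connection is $\psi=\sum_j\nabla_{\partial_j}^p\otimes F^*dt_j$. Frobenius liftings $\phi,\phi'$ on $U$ define linear maps
$$
\zeta_\phi:F^*\Omega^1_{U_0}\to\Omega^1_{U_0},\qquad h_{\phi\phi'}:F^*\Omega^1_{U_0}\to\sO_{U_0},
$$
sending $F^*da$ to $d\phi(a)/p$ and to $(\phi'(a)-\phi(a))/p$ respectively. We write $\zeta_\phi(\psi)$ for $(1\otimes\zeta_\phi)\circ\psi$, and similarly $h_{\phi\phi'}(\psi)$.

For an $\sO_{Y_0}$-module $\mathcal F$ put $\mathcal F'=\sO_{X_0}\otimes_{F,\sO_{X_0}}\mathcal F$. Let $\sH^i$ be the cohomology sheaves of $\Omega^\bullet_{Y_0/X_0}$. The Cartier isomorphism is the isomorphism of graded algebras $(\Omega^\bullet_{Y_0/X_0})'\cong\sH^\bullet$ given by $1\otimes a\mapsto a^p$ and $1\otimes da\mapsto a^{p-1}da$. The conjugate spectral sequence has
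$$
E_2^{j,i}=R^jf_{0*}\sH^i=F^*R^jf_{0*}\Omega^i_{Y_0/X_0}.
$$
Its filtration $N$ is horizontal and is lowered by $\psi$. Under $(D_n)$, Katz's formula (Theorem 3.2 \cite{Ka2}, in the general form of Remark 3.19 \cite{OV}) states that
\begin{equation}\label{katz}
(\Gr_NH,\ \nabla,\ \psi)=(F^*E,\ \nabla_{can},\ -F^*\theta).
\end{equation}
The signs of the identifications $\Gr_i^NH=F^*E^i$ are chosen to make this hold.

\subsection{Divided power envelopes}
Let $Y\subset P$ be a closed immersion of smooth $W_2$-schemes with ideal $I$, and let $\phi$ be a Frobenius lifting on $P$. It need not preserve $I$. Locally $I$ is generated by a part $x_1,\dots,x_c$ of a system of \'etale coordinates. The divided power envelope $D$ of $I$ is flat over $W_2$, and $D_0=D/p$ is the divided power envelope of the ideal $I_0$ of $Y_0$ in $P_0$. Since $x^p=0$ in $D_0$ for $x\in I_0$, Frobenius induces a ring homomorphism $F:\sO_{Y_0}\to D_0$.

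For $x\in I$ write $\phi(x)=x^p+px'$. In $D$ we have
$$
\phi(x)=p\,s(x),\qquad s(x)=x'-x^{[p]}\in D_0 .
$$
By flatness, $s$ is additive and $s(ax)=a^ps(x)$. It therefore defines an $F$-linear map $s:I_0/I_0^2\to D_0$.

The algebra $D_0$ carries its canonical connection relative to $k$. It is spanned over $\sO_{P_0}$ by the monomials $x^{[p\underline k]}=\prod x_i^{[pk_i]}$, and these are killed by the coordinate vector fields other than the $\partial_{x_i}$. So the $p$-curvature is
$$
\psi=\sum_i\partial_{x_i}^p\otimes F^*dx_i:\ D_0\to D_0\otimes_{F,\sO_{Y_0}}I_0/I_0^2\ \subset\ D_0\otimes F^*\Omega^1_{P_0}.
$$
Checking on the $x_i$, we find
\begin{equation}\label{psis}
\psi(s(x))=-1\otimes F^*dx\qquad(x\in I_0).
\end{equation}

\begin{definition}
The \emph{Sen operator} of $(Y,P,\phi)$ is the endomorphism $\Theta_\phi=-(1\otimes s)\circ\psi$ of $D_0$. In coordinates, $\Theta_\phi=-\sum_is(x_i)\,\partial_{x_i}^p$.
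\end{definition}

\begin{lemma}\label{envelope}
\begin{itemize}
\item[i)] $\Theta_\phi$ is an $\sO_{P_0}$-linear derivation, $\Theta_\phi\circ s=s$, and $\Theta_\phi^p-\Theta_\phi$ is locally nilpotent.
\item[ii)] One has
\begin{equation}\label{relations}
\begin{gathered}
{}[\Theta_\phi,\psi]=-\psi,\qquad[\nabla,\Theta_\phi]=-\zeta_\phi(\psi),\\
\Theta_{\phi'}-\Theta_\phi=-h_{\phi\phi'}(\psi).
\end{gathered}
\end{equation}
\item[iii)] $\Theta_\phi$ commutes with pull-back along morphisms of triples $(Y,P,\phi)$.
\end{itemize}
\end{lemma}

\begin{proof}
i) Each $\partial_{x_i}^p$ is an $\sO_{P_0}$-linear derivation, and $\Theta_\phi s=s$ by \eqref{psis}. As $\binom{pk}{p}\equiv k \bmod p$, we have
$$
\Theta_\phi(x^{[p\underline k]})=|\underline k|\,x^{[p\underline k]}-\sum_ix_i'\,x^{[p(\underline k-e_i)]}.
$$
So $\Theta_\phi^p-\Theta_\phi$ lowers the filtration by $|\underline k|$.

ii) The operators $\partial_{x_i}^p$ commute with all coordinate vector fields. The three formulas therefore follow, in order, from \eqref{psis}, from $d(s(x))=\zeta_\phi(F^*dx)$, and from $s_{\phi'}(x)-s_\phi(x)=h_{\phi\phi'}(F^*dx)$.

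iii) The induced map of envelopes is horizontal, so it commutes with $p$-curvature. It commutes with $s$ because $ps=\phi$ on $I$.
\end{proof}

\subsection{Families}\label{families}
Return to $f:Y\to X$, and suppose that $X=U$ is small affine with a Frobenius lifting $\phi$. An \emph{embedding system} is a finite affine covering $\{Y_\alpha\}$ of $Y$ together with closed $U$-immersions $Y_\alpha\subset P_\alpha=\mathbb A_U^{r_\alpha}$. Extend $\phi$ and $\partial_j$ to $P_\alpha$ by $\phi(z)=z^p$ and $\partial_jz=0$ for the affine coordinates $z$. For $\underline\alpha=(\alpha_0,\dots,\alpha_q)$, repetitions allowed, let $D_{\underline\alpha}$ be the divided power envelope modulo $p$ of
$$
Y_{\alpha_0}\cap\dots\cap Y_{\alpha_q}\subset P_{\underline\alpha}=P_{\alpha_0}\times_U\dots\times_UP_{\alpha_q},
$$
pushed forward to $Y_0$. The sheaves $\sD^q=\prod_{\underline\alpha}D_{\underline\alpha}$ form a cosimplicial algebra $\sD=\sD_Y$, the \v Cech-Alexander complex. We use the standard comparison with de Rham cohomology (\S\S5--7 \cite{BO}, \cite{BdJ}): the two projections
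\begin{equation}\label{CA}
\sD\longleftarrow\mathrm{Tot}\Big(\prod_{\underline\alpha}D_{\underline\alpha}\otimes\Omega^\bullet_{P_{\underline\alpha}/U}\Big)\longrightarrow\check{\mathcal C}(\{Y_\alpha\},\Omega^\bullet_{Y_0/U_0})
\end{equation}
are multiplicative quasi-isomorphisms.

The vector field $\partial_j$ acts compatibly on the left and middle terms. The middle term, formed with differentials relative to $k$, has differential $d_{/U}+\sum dt_j\wedge\partial_j$, and maps to the \v Cech complex of $\Omega^\bullet_{Y_0/k}$ compatibly with the filtration by degree along $U$. So $\partial_j$ induces the Gau{\ss}-Manin connection, and
$$
\psi_U=\sum_j\partial_j^p\otimes F^*dt_j:\ \sD\to\sD\otimes F^*\Omega^1_{U_0}
$$
induces its $p$-curvature. By Lemma \ref{envelope} iii), $\Theta_\phi$ is an endomorphism of $\sD$.

\begin{proposition}\label{sen}
The operator $\Theta_\phi$ acts on $\sH^i$ by multiplication by $i$. The induced linear endomorphism of $H|_{U_0}$ is independent of the embedding system and compatible with shrinking $U$. It preserves $N$, acts by $i$ on $\Gr_i^NH$, and satisfies \eqref{relations}.
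\end{proposition}

\begin{proof}
For the first assertion we may work on a single $Y_\alpha$. The operator is a derivation of the algebra $\sH^\bullet$, and it kills $\sH^0$. Over $\sH^0$ this algebra is generated by the classes of $z^{p-1}dz$, for the coordinates $z$ of $P_\alpha$. Let $z_0,z_1$ be the two pull-backs of $z$ to $P_\alpha\times_UP_\alpha$. Then $s(z_1-z_0)\in\sD^1$ is a cocycle, it vanishes on the diagonal, and
$$
d\,s(z_1-z_0)=z_1^{p-1}dz_1-z_0^{p-1}dz_0 .
$$
So it corresponds to $\pm z^{p-1}dz$ under \eqref{CA}. It is fixed by $\Theta_\phi$, which proves the first assertion and the assertions about $N$.

Two embedding systems are contained in their disjoint union, and restriction to a subsystem is a quasi-isomorphism commuting with $\Theta_\phi$. This proves independence, and compatibility with shrinking $U$ follows from Lemma \ref{envelope} iii). Finally, on $P_{\underline\alpha}$ we have $\langle\partial_j,\zeta_\phi(F^*dz)\rangle=0$ and $h_{\phi\phi'}(F^*dz)=0$. Hence \eqref{relations} holds on $\sD$ with $\sum\partial_j\otimes dt_j$ and $\psi_U$ in place of $\nabla$ and $\psi$. It therefore holds on $H$.
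\end{proof}

In particular we recover a consequence of Drinfeld's grading: in the conjugate spectral sequence,
\begin{equation}\label{drinfeld}
d_r=0\quad\text{unless}\quad r\equiv1\bmod p .
\end{equation}

\section{The construction}

We assume $(D_n)$ throughout this section. In \S\S2.1--2.3 we fix $a$, and the letters $H$ and $E$ stand for the subquotients $N_{a+p-1}/N_{a-1}$ and $\bigoplus_{i=a}^{a+p-1}E^i$. These inherit \eqref{katz} and Proposition \ref{sen}. If $w\leq p-1$, they are the whole bundles for a suitable $a$.

\subsection{Local construction}
Take a small affine $U$ with a Frobenius lifting $\phi$. The integers $a,\dots,a+p-1$ are distinct modulo $p$. So $H|_{U_0}$ is the direct sum of the eigenspaces of $\Theta_\phi$, and the eigenspace for $i$ lies in $N_i$ and maps isomorphically onto $\Gr_i^NH$. Inverting these isomorphisms gives
$$
\Phi_\phi:F^*E|_{U_0}\xrightarrow{\ \cong\ }H|_{U_0}.
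$$

\begin{lemma}\label{local}
One has
$$
\Phi_\phi^{-1}\psi\,\Phi_\phi=-F^*\theta,\qquad\Phi_\phi^{-1}\nabla\,\Phi_\phi=\nabla_{can}+\zeta_\phi(F^*\theta).
$$
\end{lemma}

\begin{proof}
By \eqref{relations}, $\psi$ sends the eigenspace for $i$ into the eigenspace for $i-1$. It kills the eigenspace for $a$, since it lowers $N$. So it equals its associated graded map, which is $-F^*\theta$. Again by \eqref{relations}, the connection $\nabla+\zeta_\phi(\psi)$ commutes with $\Theta_\phi$. So it too equals its associated graded connection, which is $\nabla_{can}$.
\end{proof}

\subsection{Gluing}

\begin{lemma}\label{gluing}
With $\exp(u)=\sum_{j<p}u^j/j!$, one has
$$
\Phi_{\phi'}=\Phi_\phi\circ\exp\big(h_{\phi\phi'}(F^*\theta)\big).
$$
\end{lemma}

\begin{proof}
Put $u=-h_{\phi\phi'}(\psi)$. Then $u^p=0$, $[\Theta_\phi,u]=-u$ and $\Theta_{\phi'}=\Theta_\phi+u$. The first two identities give $[\Theta_\phi,\exp u]=-u\exp u$. Hence $\Theta_{\phi'}\exp u=(\exp u)\Theta_\phi$. So $\exp u$ carries the eigenspaces of $\Theta_\phi$ to those of $\Theta_{\phi'}$. It is the identity on $\Gr_NH$, so $\Phi_{\phi'}=(\exp u)\Phi_\phi$. Now apply Lemma \ref{local}.
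\end{proof}

This is the Taylor formula which the divided Frobenius satisfies in \S2.1 \cite{SXZ}. Lemmas \ref{local} and \ref{gluing} present $(H,\nabla)$ as the exponential twisting of $F^*E$. By \cite{LSZ}, that is $C^{-1}(E,\theta)$. (We follow the sign convention of \cite{LSZ}; a graded Higgs bundle $(E,\theta)$ is in any case isomorphic to $(E,-\theta)$.)

\subsection{Cartier-Katz descent}

\begin{proof}[Proof of Theorem \ref{main} i)]
Let $G\subset E$ be a Higgs subsheaf. By Lemma \ref{gluing} the subsheaves $\Phi_\phi(F^*G)$ do not depend on $\phi$, so they glue to a subsheaf $H_G\subset H$. It is horizontal by Lemma \ref{local}.

Conversely, a de Rham subsheaf $V$ is stable under $\psi$, and hence under $\nabla+\zeta_\phi(\psi)$. So $\Phi_\phi^{-1}V$ is stable under $\nabla_{can}$ and $F^*\theta$. By Cartier descent (Theorem 5.1 \cite{Ka1}) it equals $F^*G$ for a unique Higgs subsheaf $G$ over $U_0$. Lemma \ref{gluing} shows that $G$ does not depend on $\phi$, so these subsheaves glue. The two constructions are mutually inverse, and they preserve subbundles because $F$ is faithfully flat.

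Finally, $\Phi_\phi$ is a filtered isomorphism inducing the identity on the associated graded. So $\Gr_NH_G=F^*\Gr\,G$, where $G$ is filtered by its intersections with $\bigoplus_{i'\leq i}E^{i'}$. For graded $G$ this is $F^*G$.
\end{proof}

\subsection{Arbitrary width}
From now on $H$ and $E$ have their original meaning. The eigenvalues of $\Theta_\phi$ may now repeat, and we proceed by successive approximation.

Fix $e$ with $p^e>n$ and put $S_\phi=\Theta_\phi^{p^e}$. Since $(\Theta_\phi^p-\Theta_\phi)^{n+1}=0$, we have $S_\phi^p=S_\phi$. By \eqref{relations}, $[S_\phi,\psi]=-\psi$ and $S_\phi$ commutes with $\nabla+\zeta_\phi(\psi)$. For $u=-h_{\phi\phi'}(\psi)$, Jacobson's formula gives $(\Theta_\phi+u)^p=\Theta_\phi^p+u+u^p$, and by iteration
$$
S_{\phi'}-S_\phi=u+u^p+\dots+u^{p^e}.
$$

Let $R=\bigoplus_{i\geq0}N_i$ be the Rees module. It is a locally free graded $\sO_{X_0}[\lambda]$-module, where $\lambda$ acts by the inclusions $N_i\subset N_{i+1}$, and $R/\lambda R=F^*E$. Over a small affine subset, $\nabla_j=\nabla_{\partial_j}$ and $S=S_\phi$ act on $R$ in degree $0$. The maps $\nabla_j^p:N_i\to N_{i-1}$ define operators $\Psi_j$ of degree $-1$. The $\nabla_j$ and $\Psi_l$ all commute. If $\mathcal A$ is the ring of operators generated by $\sO[\lambda]$, $\nabla_j$, $\Psi_j$ and $S$, then
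\begin{equation}\label{rees}
\begin{gathered}
S^p=S,\qquad[S,\Psi_j]=-\Psi_j,\\
\nabla_j^p,\quad[\nabla_j,S],\quad S_{\phi'}-S_\phi\ \in\ \lambda\mathcal A .
\end{gathered}
\end{equation}
In particular $\mathcal A$ depends neither on $\phi$ nor on the coordinates. A bar will denote reduction modulo $\lambda$.

Let $G$ be a subsystem of Hodge bundles. A \emph{lifting of order $r$} of $G$ is an $\mathcal A$-stable graded submodule $V_r\subset R/\lambda^rR$ which is locally a direct summand over $\sO[\lambda]$ and reduces to $F^*G$. By \eqref{katz}, $F^*G$ is a lifting of order $1$.

\begin{proposition}\label{obstruction}
Let $V_r$ be a lifting of order $r\geq1$. If $p\nmid r$, it extends uniquely to a lifting of order $r+1$. If $p\mid r$, it determines a class in $\HH^1(X_0,\sK_r)$ which vanishes if and only if $V_r$ extends.
\end{proposition}

\begin{proof}
Locally $V_r$ lifts to a graded direct summand $V'\subset R/\lambda^{r+1}R$. These lifts form a torsor under $F^*\sHom_r$, with
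$$
V'+u=\{v+\lambda^ru(\bar v):v\in V'\}.
$$
For $A\in\mathcal A$ define an additive map $\delta(A):F^*G\to F^*(E/G)$ by
$$
Av\equiv\lambda^r\delta(A)(\bar v)\bmod V'\qquad(v\in V').
$$
It vanishes if and only if $A$ preserves $V'$. From the definition,
$$
\delta(AB)=\delta(A)\bar B+\bar A\,\delta(B),\qquad\delta(\sO[\lambda])=0,\qquad\delta(\lambda\mathcal A)=0 .
$$
Replacing $V'$ by $V'+u$ adds $[\bar A,u]$ to $\delta(A)$. The maps
$$
\tau=\delta(S),\qquad\alpha_j=\delta(\nabla_j),\qquad\beta_j=\delta(\Psi_j)
$$
are linear, as one sees by applying $\delta$ to commutators with functions. The first two lie in $F^*\sHom_r$ and the third in $F^*\sHom_{r+1}$. Note that $[\bar S,\cdot\,]$ is multiplication by $-r$ on $F^*\sHom_r$.

Suppose $p\nmid r$. Changing $V'$ by $u$ changes $\tau$ by $-ru$, so there is a unique $V'$ with $\tau=0$. For this $V'$, apply $\delta$ to $[S,\Psi_j]=-\Psi_j$ and to $[\nabla_j,S]\in\lambda\mathcal A$. We get $-(r+1)\beta_j=-\beta_j$ and $r\alpha_j=0$. Thus $V'$ is $\mathcal A$-stable. By uniqueness these local extensions glue.

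Suppose $p\mid r$. In characteristic $p$ the product rule gives $\delta(A^p)=(\mathrm{ad}\,\bar A)^{p-1}\delta(A)$. So $S^p=S$ gives $\tau=(-r)^{p-1}\tau=0$, for every $V'$. Similarly, $[\nabla_j,\nabla_l]=0$ and $\nabla_j^p\in\lambda\mathcal A$ show that $\alpha=\sum\alpha_jdt_j$ is closed for $\nabla_{can}$ and that $\nabla_{can,\partial_j}^{p-1}\alpha_j=0$. The last condition says that the Cartier operator kills $\alpha$. So $\alpha$ is locally exact, and locally we can choose $V'$ with $\alpha=0$. Such $V'$ form a torsor under the horizontal sections of $F^*\sHom_r$, that is, under $\sHom_r$.

For such a $V'$, the relation $[\nabla_j,\Psi_l]=0$ shows that each $\beta_l$ is horizontal. So $\sum\beta_l\otimes F^*dt_l=-F^*b$ for a section $b$ of $\sHom_{r+1}\otimes\Omega^1_{X_0}$, which does not depend on the coordinates. The relation $[\Psi_j,\Psi_l]=0$ shows that $b$ is closed in $\sK_r$. Changing $V'$ by $F^*u$ changes $b$ by $[\theta,u]$.

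Choose such lifts $V'_\mu$ on an affine covering, with sections $b_\mu$, and write $V'_\nu=V'_\mu+F^*u_{\mu\nu}$. Then $(u_{\mu\nu},b_\mu)$ is a $1$-cocycle of $\sK_r$. It is a coboundary exactly when the $V'_\mu$ can be modified so that they glue and all $b_\mu$ vanish, that is, exactly when $V_r$ extends.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} ii) and iii)]
Under the hypothesis of ii), Proposition \ref{obstruction} gives a lifting of order $n+1$. Its components of degree $i\leq n$ are horizontal subbundles $V^{(i)}\subset N_i$ with
$$
V^{(i)}\cap N_{i-1}=V^{(i-1)},\qquad V^{(i)}/V^{(i-1)}=F^*G^i .
$$
So $V^{(n)}\subset H$ has Cartier-Katz descent $G$. If $w\leq p$, then $\sHom_r=0$ for $r>p$, so each $\sK_{jp}$ is concentrated in degree $0$. Its $\HH^1$ vanishes if $X$ is affine, which proves iii).
\end{proof}

\section{Applications and counterexamples}

\subsection{Higgs semistability}
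The argument is the iteration used in \S3.1 \cite{SXZ}.

\begin{proof}[Proof of Proposition \ref{semistable}]
Let $G\subset E$ be a Higgs subsheaf. Since $\Gr_NH_G=F^*\Gr\,G$, we have $\deg H_G=p\deg G$. Grading $H_G$ by the Hodge filtration gives a Higgs subsheaf of $E$ of degree $p\deg G$. The degrees of the subsheaves of $E$ are bounded above, so iteration forces $\deg G\leq0$. Taking $G=E$ gives $\deg E=p\deg E$, so $\deg E=0$. The last assertion follows from Theorem \ref{sharp} i), where also $\deg E=0$.
\end{proof}

\subsection{Degree $p$}\label{shimura}
Choose an indefinite quaternion division algebra over $\mathbb Q$ which is split at $p$, a maximal order in it, and a fine level structure prime to $p$. Let $C$ be a connected component over $W$ of the associated Shimura curve, and let $A\to C$ be the universal abelian surface. We use the following standard facts (\cite{Bu}, \S4 \cite{DT}).

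The curve $C$ is smooth and projective of genus $g\geq2$. The order modulo $p$ is $M_2(\mathbb F_p)$, and its action gives $H^1_{dR}(A_0/C_0)=M\otimes k^2$, where $M$ has rank two. The Hodge filtration of $M$ and its Higgs field are
$$
0\to L\to M\to L'\to0,\qquad\theta:L\xrightarrow{\ \cong\ }L'\otimes\Omega^1_{C_0},
$$
and $\deg L=-\deg L'=g-1$. These properties persist on connected finite \'etale coverings of $C$.

For the fibre power $A^m\to C$ put $\V=k^{2m}$. In degree $n$ we have
$$
H=\Lambda^n(M\otimes\V),\qquad E^i=L^i\otimes L'^{\,n-i}\otimes\Lambda^i\V\otimes\Lambda^{n-i}\V .
$$
For $n\geq1$ the Higgs field is injective on $E^n$, since it is given there by the comultiplication $\Lambda^n\V\to\Lambda^{n-1}\V\otimes\V$. Tensor products are known to behave badly for Higgs semistability in characteristic $p$ (compare \cite{LS}), and the first example exploits this.

\begin{proof}[Proof of Theorem \ref{sharp} i)]
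Take $m=\lceil n/2\rceil$. The choice of $n$ basis vectors of $\V$ makes $(L\oplus L')^{\otimes n}$ a direct summand of $(E,\theta)$. Choose local bases $x$ of $L$ and $y$ of $L'$ with $\theta x=y\,dt$. Let $v_j$ be the sum of all tensor monomials with $j$ factors $y$ and $n-j$ factors $x$. Then $\theta v_j=(j+1)v_{j+1}dt$. So the lines spanned by $v_0,\dots,v_{p-1}$, which do not depend on the bases, form a subsystem of Hodge bundles $G$. Its slope is
$$
\mu(G)=\frac1p\sum_{j=0}^{p-1}(n-2j)(g-1)=(n-p+1)(g-1)>0 .
$$
Suppose that $G$ is the Cartier-Katz descent of $V$. Since $p(n-p+1)-n=(p-1)(n-p)\geq0$, we have $\mu(V)=p\mu(G)\geq n(g-1)$. On the other hand, $\Gr^i_{Fil}V$ embeds in $E^i$, which is a sum of line bundles of degree $(2i-n)(g-1)$. This forces $V\subset Fil^n=E^n$. As $V$ is horizontal, $\theta$ kills it. This contradicts the injectivity of $\theta$ on $E^n$.
\end{proof}

\subsection{Degree $p+1$}
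Let $Z$ be smooth and proper over $W$. The image of a class under the edge map
$$
H^i_{dR}(Z_0)\to H^0(Z_0,\sH^i)\cong H^0(Z_0,\Omega^i)
$$
will be called its \emph{leading term}. A global form \emph{survives} if it is a leading term. Survival is preserved by sums, products, pull-backs and traces along finite \'etale maps. By \eqref{drinfeld}, forms of degree less than $p$ survive. A form $\omega$ of degree $i\in\{p,p+1\}$ survives if and only if $d_{p+1}\omega\in H^{p+1}(Z_0,\Omega^{i-p})$ vanishes.

We need a variety on which all $p$-forms survive but some $(p+1)$-form does not. Let $B=A^p$ be the fibre power of \S\ref{shimura}, regarded as a $W$-scheme, and let $\sigma$ permute its factors cyclically. The injectivity of $\theta$ on the top Hodge bundles and the negativity of $L'$ give, for $i\geq1$,
\begin{equation}\label{forms}
\begin{aligned}
H^0(B_0,\Omega^i)&=H^0(C_0,L^{i-1}\otimes\Omega^1)\otimes\Lambda^{i-1}\V,\\
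H^{p+1}(B_0,\sO)&=H^1(C_0,L'^{\,p})\otimes\Lambda^p\V .
\end{aligned}
\end{equation}
Every endomorphism of $\V=k^{2p}$ defined over $\mathbb F_p$ is induced by an endomorphism of $B/C$.

\begin{lemma}\label{invariant}
After replacing $C$ by a finite \'etale covering, there is a $\sigma$-invariant $(p+1)$-form on $B_0$ which is not the leading term of a $\sigma$-invariant class.
\end{lemma}

\begin{proof}
Choose an endomorphism of $A$ inducing a projector of rank one on $k^2$. For $I\subset\{1,\dots,p\}$ let $\epsilon_I$ act by this endomorphism on the factors of $B$ indexed by $I$, and by zero on the others. The operator $\Pi=\sum_I(-1)^{p-|I|}\epsilon_I^*$ commutes with $\sigma$. On $H^\bullet_{dR}(B_0/C_0)$ it is a projector onto $(M\oplus\Lambda^2M)^{\otimes p}$. This image vanishes in degrees less than $p$, and in degrees $p$ and $p+1$ it is
$$
\sT=M^{\otimes p},\qquad\sT'=(\Lambda^2M\otimes M^{\otimes(p-1)})^{\oplus p}.
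$$
Let $H_\Pi\subset H^{p+1}_{dR}(B_0)$ be the generalized eigenspace of $\Pi$ for $1$. The Leray spectral sequence gives an exact sequence
$$
0\to H^1_{dR}(C_0,\sT)\to H_\Pi\to H^0_{dR}(C_0,\sT').
$$
On $(p+1)$-forms, $\Pi$ is a projector onto $H^0(C_0,L^p\otimes\Omega^1)$. This space has dimension $(p+1)(g-1)$, and $\sigma$ acts trivially on it. Assume that each of its elements is the leading term of an invariant class. Projecting, we may take these classes in $H_\Pi$. We bound the dimension of their leading terms.

Let $\mathrm{Nm}=1+\sigma+\dots+\sigma^{p-1}$ act on $\sT$. The rule $v\mapsto v^{\otimes p}$ gives horizontal isomorphisms
$$
(F^*M,\nabla_{can})\cong\sT^\sigma/\mathrm{Nm}\,\sT,\qquad(F^*M,\nabla_{can})\cong\ker(\mathrm{Nm}:\sT_\sigma\to\sT).
$$
Consider the exact sequence $0\to\sT^\sigma\to\sT\xrightarrow{\sigma-1}\sT\to\sT_\sigma\to0$. It shows that the image of $H^1_{dR}(\sT^\sigma)$ in $H^1_{dR}(\sT)^\sigma$ has codimension at most
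$$
h^0_{dR}(\sT_\sigma)\leq h^0(M)+h^0_{dR}(\sT).
$$

Leading terms are computed by restricting to affine open subsets $B'\subset B_0$ lying over affine open subsets $C'\subset C_0$. The map $\sT|_{C'}\to H^p_{dR}(B'/C')$ factors through the top conjugate quotient $F^*L^p$, on which $\sigma$ is trivial. So it kills $\mathrm{Nm}\,\sT$. Hence the leading term of a class coming from $H^1_{dR}(\sT^\sigma)$ depends only on its image in
$$
H^0(C_0,\sH^1_{dR}(F^*M))=H^0(C_0,M\otimes\Omega^1).
$$
This space has dimension $2(g-1)+h^0(M^\vee)$. Since $h^0(M)\leq h^0(L)$ and $h^0(M^\vee)\leq h^0(L'^{-1})$, our assumption implies
\begin{equation}\label{count}
(p-1)(g-1)\leq h^0(L)+h^0(L'^{-1})+h^0_{dR}(\sT)+h^0_{dR}(\sT').
\end{equation}

The last two terms are bounded in terms of $p$ alone. Indeed, on $(L\oplus L')^{\otimes j}$ with $j\leq p$, the Higgs field is the lowering operator $\mathsf f$ of $\mathfrak{sl}_2$ on $(k^2)^{\otimes j}$. We claim that $\mathsf f$ is injective in each weight $2i-j>0$. This is clear for $i=j$. Let $i<j$, let $v$ have weight $2i-j$, and suppose $\mathsf fv=0$. The raising operator $\mathsf e$ satisfies
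$$
\mathsf e^{j-i+1}v=0,\qquad\mathsf f\,\mathsf e^lv=-l(2i-j+l-1)\,\mathsf e^{l-1}v .
$$
For $1\leq l\leq j-i+1$ both factors lie between $1$ and $i<p$, so $v=0$. Thus $\ker\theta$ is a sum of line bundles of degree at most $0$. The first nonzero Hodge component of a horizontal section lies in $\ker\theta$. As $\deg\Lambda^2M=0$, it follows that $h^0_{dR}(\sT)$ and $h^0_{dR}(\sT')$ are at most the ranks of $\sT$ and $\sT'$.

Now let $q$ be prime to $p$, and pass to the maximal abelian \'etale covering of $C_0$ of exponent $q$, which lifts to $W$. This multiplies $g-1$ by $q^{2g}$, and replaces $h^0(L)$ by $\sum_{\chi\in\mathrm{Pic}(C_0)[q]}h^0(L\otimes\chi)$. Each term is at most $g$. Since $\deg L=g-1$, it vanishes unless $\chi$ lies on a fixed translate of the theta divisor. That divisor contains $O(q^{2g-2})$ points killed by $q$, as one sees by intersecting it with the pull-backs under $[q]$ of $g-1$ general hyperplane sections through the origin. The same estimate holds for $L'^{-1}$. So \eqref{count} fails on the covering when $q$ is large.
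\end{proof}

We shall use the following form of the weak Lefschetz theorem, which results from the conormal sequences in any characteristic. Let $Z_0$ be smooth projective of dimension $d+1$. Let $\sL$ be so ample that $H^j(Z_0,\Omega^i\otimes\sL^{-l})=0$ for all $i$, all $j\leq d$ and all $l\geq1$. Then the restriction of $H^j(\Omega^i)$ to a smooth member of $|\sL|$ is bijective for $i+j<d$ and injective for $i+j=d$.

\begin{lemma}\label{variety}
There is a smooth projective $W$-scheme $Z$ of relative dimension $p+2$ such that all $p$-forms on $Z_0$ survive and some $(p+1)$-form $\omega$ does not.
\end{lemma}

\begin{proof}
All $p$-forms on $B_0$ survive. Indeed, by \eqref{forms} they are spanned by forms fixed by an endomorphism which induces a projector of rank $p-1$ on $\V$. Such an endomorphism kills $H^{p+1}(B_0,\sO)$ and commutes with $d_{p+1}$.

Let $J$ be the canonical lifting of an ordinary elliptic curve, and let $\sigma$ act on $J$ through translation by a subgroup $\mathbb Z/p$. Then $\sigma$ acts freely on $B\times J$. Let $Z'$ be the quotient. Its $p$-forms are
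$$
H^0(Z'_0,\Omega^p)=H^0(B_0,\Omega^p)^\sigma\ \oplus\ \big(H^0(B_0,\Omega^{p-1})^\sigma\otimes H^0(J_0,\Omega^1)\big).
$$
The group $\langle\sigma\rangle$ permutes freely the subsets with $p-1$ elements of the standard basis of $\V$. So $H^0(B_0,\Omega^p)$ is a free $k[\sigma]$-module, and the first summand consists of traces of surviving forms. The second consists of products of forms of degree less than $p$. Hence all $p$-forms on $Z'_0$ survive.

The form of Lemma \ref{invariant} descends to a form $\omega$ on $Z'_0$. Suppose that $\omega$ is the leading term of a class. Pull the class back to $B_0\times J_0$ and take its K\"unneth component in $H^{p+1}_{dR}(B_0)\otimes H^0_{dR}(J_0)$. This is an invariant class with leading term $\omega$, which is impossible.

Finally, cut $Z'$ down to relative dimension $p+2$ by sufficiently ample smooth hypersurfaces. Restriction is bijective on $H^0(\Omega^p)$ and injective on $H^{p+1}(\Omega^1)$, so both properties persist.
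\end{proof}

Take $\sL$ on $Z$ very ample, without higher cohomology on $Z_0$, and ample enough for the weak Lefschetz theorem and for the surjectivity of
\begin{equation}\label{mult}
H^0(Z_0,\sL)\otimes H^0(Z_0,K_{Z_0}\otimes\sL)\to H^0(Z_0,K_{Z_0}\otimes\sL^2).
\end{equation}
Let $\gamma_1,\dots,\gamma_m$ be a basis of $H^0(Z,\sL)$. Let $U\subset\mathbb A^m_W$ be any affine open subset, with $U_0\neq\emptyset$, over which the hypersurface
$$
Y=\{\textstyle\sum_jt_j\gamma_j=0\}\subset T=Z\times U
$$
is smooth. The next lemma is a case of Nori connectivity which remains valid in characteristic $p$.

\begin{lemma}\label{nori}
The map $H^{p+1}(T_0,\Omega^1_{T_0/k})\to H^{p+1}(Y_0,\Omega^1_{Y_0/k})$ is injective.
\end{lemma}

\begin{proof}
Let $\xi$ be in the kernel. By the conormal sequence
$$
0\to\sL^{-1}|_{Y_0}\to\Omega^1_{T_0/k}|_{Y_0}\to\Omega^1_{Y_0/k}\to0,
$$
the image of $\xi$ in the cohomology of the middle term comes from some $\nu\in H^{p+1}(Y_0,\sL^{-1})$. Taking the coefficient of $dt_j$, we see that $\gamma_j\nu\in H^{p+1}(Y_0,\sO)$ extends to $T_0$. So the coboundary $\partial\nu\in H^{p+2}(T_0,\sL^{-2})$ is killed by every $\gamma_j$. By the Serre dual of \eqref{mult}, $\partial\nu=0$. Since $H^{p+1}(T_0,\sL^{-1})=0$, we get $\nu=0$. Since $H^{p+1}(T_0,\Omega^1_{T_0/k}\otimes\sL^{-1})=0$, we get $\xi=0$.
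\end{proof}

We now link absolute differentials to $p$-curvature. Choose an embedding system for $Z$ modulo $p^2$. It induces embedding systems for $T/U$ and $Y/U$ with the same ambient spaces, and so a map $\sD_T\to\sD_Y$. This map commutes with $\Theta_\phi$ and $\psi_U$, and $\psi_U=0$ on $\sD_T$. By Lemma \ref{envelope} i), each complex $\sD$ is the direct sum of its generalized eigenspaces $\sD^{(c)}$, $c\in\mathbb F_p$. The cohomology sheaves of $\sD^{(c)}$ are the $\sH^i$ with $i\equiv c$. Put
$$
\sC_Y=\mathrm{Cone}\big(\psi_U:\sD_Y^{(1)}\to\sD_Y^{(0)}\otimes F^*\Omega^1_{U_0}\big)[-1],
$$
with differential $(x,y)\mapsto(dx,-\psi_Ux-dy)$. Its cohomology sheaves vanish unless $i\equiv1\bmod p$, and in that case there is an exact sequence
\begin{equation}\label{cone}
0\to\sH^{i-1}\otimes F^*\Omega^1_{U_0}\to\sH^i(\sC_Y)\to\sH^i\to0 .
\end{equation}
The same holds for $\sC_T$, where the sequence splits.

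\begin{lemma}\label{H1}
There are isomorphisms $\sH^1(\sC_Y)\cong(\Omega^1_{Y_0/k})'$ and $\sH^1(\sC_T)\cong(\Omega^1_{T_0/k})'$ compatible with restriction.
\end{lemma}

\begin{proof}
Let $\eta$ be a local section of $\Omega^1_{Y_0/k}$. Lift it to sections $\eta_\alpha$ of $\Omega^1_{P_{\alpha,0}/k}|_{Y_{\alpha,0}}$, and let $\eta_\alpha^U$ be their components along $U$. On $P_\alpha\times_UP_\beta$ the difference $\eta_\beta-\eta_\alpha$ is conormal. By \eqref{psis} and Lemma \ref{envelope} i), the pair
$$
\big(s(\eta_\beta-\eta_\alpha),\ F^*\eta^U_\alpha\big)
$$
is a $1$-cocycle of $\sC_Y$. Changing the $\eta_\alpha$ by conormal sections $x_\alpha$ changes it by the coboundary of $(s(x_\alpha))$. Its class is $F$-linear in $\eta$, so we obtain a map $(\Omega^1_{Y_0/k})'\to\sH^1(\sC_Y)$. With respect to \eqref{cone}, this map is the identity on the forms coming from $U$. On relative forms it is the Cartier isomorphism up to sign, by the proof of Proposition \ref{sen}. Hence it is bijective. The construction for $T$ is the same and commutes with restriction.
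\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} ii)]
We first show that $f:Y\to U$ satisfies $(D_m)$ for all $m$. A closed fibre $Y_x$ of $f_0$ is liftable and has dimension $p+1$. By \eqref{drinfeld}, its only possible conjugate differentials are $d_{p+1}$ on global forms of degrees $p$ and $p+1$. The $p$-forms come from $Z_0$, so they survive. If $\eta$ is a $(p+1)$-form and $\eta'$ is a $p$-form, then $\eta\eta'=0$, and the Leibniz rule gives $(d_{p+1}\eta)\eta'=0$. By Serre duality $d_{p+1}\eta=0$. So the conjugate spectral sequence of $Y_x$ degenerates, and by counting dimensions so does the Hodge spectral sequence.

The Hodge numbers of $Y_x$ do not depend on $x$, by weak Lefschetz, duality and the constancy of Euler characteristics. As $U_0$ is reduced, the Hodge sheaves of $f_0$ are locally free and commute with base change, and the relative Hodge spectral sequence degenerates. This gives $(D_m)$.

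Take $n=p+1$. The form $\omega$ of Lemma \ref{variety} is nonzero on every fibre, so it spans a line subbundle $G\subset E^{p+1}$. It comes from an absolute form on $Y_0$, so $\theta(G)=0$. Since $U$ may be shrunk at will, it suffices to show that $G$ is not a Cartier-Katz descent over $U_0$.

Suppose that it is the descent of $V$. Then $V\cap N_p=0$, so $\psi(V)=0$. Thus $V$ has a section $y$ with $\psi y=0$ whose image in $\Gr^N_{p+1}H$ is $F^*\omega$. The component of $y$ in $\HH^{p+1}(\sD_Y^{(1)})$ has the same two properties, so it lifts to $\HH^{p+1}(\sC_Y)$. For $\sC=\sC_Y$ and for $\sC=\sC_T$ there is an exact sequence
$$
\HH^{p+1}(\sC)\to H^0(\sH^{p+1}\sC)\xrightarrow{\ d\ }H^{p+1}(\sH^1\sC).
$$
We have therefore found $\bar y\in H^0(\sH^{p+1}\sC_Y)$ which lifts $F^*\omega$ and satisfies $d\bar y=0$.

The sequence \eqref{cone} splits for $T$, and $H^0(T_0,\sH^p)\to H^0(Y_0,\sH^p)$ is bijective by weak Lefschetz. So $\bar y$ is the restriction of some $\bar z\in H^0(\sH^{p+1}\sC_T)$ lifting $F^*\omega$. By Lemmas \ref{nori} and \ref{H1} and flat base change, restriction is injective on $H^{p+1}(\sH^1\sC_T)$. Hence $d\bar z=0$. It follows that $F^*\omega$ lifts to
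$$
\HH^{p+1}(\sD_T)=H^{p+1}_{dR}(Z_0)\otimes_k\sO(U_0).
$$
Evaluating at a point of $U_0$, we find that $\omega$ survives on $Z_0$, a contradiction.

For $n>p+1$, multiply $Y$ by a constant abelian scheme of relative dimension $n-p-1$, and multiply $\omega$ by its top form. A section killed by $\psi$ with this leading term would have a K\"unneth component giving a section $y$ as above. So the conclusion persists.
\end{proof}

\begin{thebibliography}{SXZ}

\bibitem[BO]{BO} P. Berthelot, A. Ogus, \emph{Notes on crystalline cohomology}, Princeton University Press, 1978.

\bibitem[BdJ]{BdJ} B. Bhatt, A. J. de Jong, \emph{Crystalline cohomology and de Rham cohomology}, arXiv:1110.5001.

\bibitem[BL]{BL} B. Bhatt, J. Lurie, \emph{Absolute prismatic cohomology}, arXiv:2201.06120.

\bibitem[Bu]{Bu} K. Buzzard, \emph{Integral models of certain Shimura curves}, Duke Math. J. 87 (1997).

\bibitem[DI]{DI} P. Deligne, L. Illusie, \emph{Rel\`evements modulo $p^2$ et d\'ecomposition du complexe de de Rham}, Invent. Math. 89 (1987).

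\bibitem[DT]{DT} F. Diamond, R. Taylor, \emph{Non-optimal levels of mod $l$ modular representations}, Invent. Math. 115 (1994).

\bibitem[Dr]{Dr} V. Drinfeld, \emph{Prismatization}, Selecta Math. 30 (2024).

\bibitem[Fa]{Fa} G. Faltings, \emph{Crystalline cohomology and $p$-adic Galois representations}, in: Algebraic analysis, geometry, and number theory, Johns Hopkins University Press, 1989.

\bibitem[Ka1]{Ka1} N. Katz, \emph{Nilpotent connections and the monodromy theorem: applications of a result of Turrittin}, Publ. Math. IH\'ES 39 (1970).

\bibitem[Ka2]{Ka2} N. Katz, \emph{Algebraic solutions of differential equations ($p$-curvature and the Hodge filtration)}, Invent. Math. 18 (1972).

\bibitem[LSZ]{LSZ} G. Lan, M. Sheng, K. Zuo, \emph{Nonabelian Hodge theory in positive characteristic via exponential twisting}, Math. Res. Lett. 22 (2015).

\bibitem[LM]{LM} S. Li, S. Mondal, \emph{On endomorphisms of the de Rham cohomology functor}, arXiv:2109.04303.

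\bibitem[LS]{LS} B. Liu, M. Sheng, \emph{Strong semistability of Higgs bundles over curves}, arXiv:2505.15142.

\bibitem[No]{No} M. Nori, \emph{Algebraic cycles and Hodge theoretic connectivity}, Invent. Math. 111 (1993).

\bibitem[Og]{Og} A. Ogus, \emph{Crystalline prisms: reflections and diffractions, present and past}, arXiv:2204.06621.

\bibitem[OV]{OV} A. Ogus, V. Vologodsky, \emph{Nonabelian Hodge theory in characteristic $p$}, Publ. Math. IH\'ES 106 (2007).

\bibitem[Pe]{Pe} A. Petrov, \emph{Non-decomposability of the de Rham complex and non-semisimplicity of the Sen operator}, arXiv:2302.11389.

\bibitem[PVV]{PVV} A. Petrov, D. Vaintrob, V. Vologodsky, \emph{The Gauss-Manin connection on the periodic cyclic homology}, Selecta Math. 24 (2018).

\bibitem[SXZ]{SXZ} M. Sheng, H. Xin, K. Zuo, \emph{A note on the characteristic $p$ nonabelian Hodge theory in the geometric case}, arXiv:1202.3942.

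\bibitem[Te]{Te} G. Terentiuk, \emph{Ogus-Vologodsky equivalence via stacks}, arXiv:2604.04317.

\bibitem[TVX]{TVX} G. Terentiuk, V. Vologodsky, Y. Xu, \emph{Prismatic $F$-gauges and Fontaine-Laffaille modules}, arXiv:2402.17755.

\end{thebibliography}

\end{document}
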